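\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Spectra of semiartinian regular algebras]
{Primitive spectra and injective simple modules of semiartinian Von Neumann regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ex}[theo]{Example}
\theoremstyle{remark}
\newtheorem{definition}[theo]{Definition}
\newtheorem{re}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Prim}{\mathbf{Prim}}
\newcommand{\Simp}{\mathbf{Simp}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sbs}{\subset}
\newcommand{\vu}{\emptyset}
\newcommand{\is}{\simeq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Hom}{Hom}
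\DeclareMathOperator{\End}{End}

\begin{document}

\begin{abstract}
For a semiartinian Von Neumann regular ring $R$, let $A(R)$ (resp. $B(R)$) be the set of non-maximal primitive ideals whose simple right (resp. left) module is injective. We determine all triples $(\Prim_R,A(R),B(R))$, with $\Prim_R$ in its Jacobson topology, in two cases: when $R$ is hereditary, with no bound on cardinality or Loewy length, and when $\Prim_R$ is countable, with no further hypothesis on $R$. Each such triple is realized by a locally matricial algebra over any given field. In particular: (a) in Baccella's representation theorem for artinian posets with a finite cofinal subset, the algebra can always be taken hereditary, and the non-maximal injective simple modules can form an arbitrary subset; (b) disjoint sets can be prescribed on the two sides of a hereditary algebra exactly when no infinite ascending chain alternates between them; (c) a countable poset is the primitive spectrum of a semiartinian regular ring exactly when it is the specialization order of a compact scattered space with a base of compact open sets. The criterion in (c) fails at cardinality $\aleph_1$.
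\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Over a semiartinian regular ring $R$, each primitive ideal annihilates exactly one simple right module faithfully modulo that ideal, and likewise on the left. Inclusion makes the set $\Prim_R$ of primitive ideals an artinian poset, isomorphic to the poset $\Simp_R$ of simple right modules with its natural order. Baccella asked in \cite{Bac} which posets arise in this way. Given an artinian poset $I$ with a finite cofinal subset, a lower subset $I'$ and a field $F$, his main theorem \cite[Theorem 9.5]{Bac} provides a semiartinian unit-regular $F$-algebra whose primitive spectrum is $I$. The algebra is \emph{very well behaved}, meaning that its ideals correspond to all lower subsets of $I$, and its non-maximal injective simple right modules correspond to the elements of $I'$. It is shown to be hereditary when $I$ has finite length. Without a finite cofinal subset, the construction adds a maximal element to $I$. A three-element chain \cite[Example 9.7]{Bac} shows that the non-maximal injective simple modules need not form a lower subset in general.

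The ordered groups $K_0$ of these algebras were computed by Baccella and Spinosa \cite{BS}. Baccella \cite{Bac2} later treated non-artinian posets, still with a finite cofinal subset, by means of locally matricial algebras. Abrams, Aranda Pino, Mesyan and Smith \cite{AAMS} realize every artinian poset as the prime spectrum of a Leavitt path algebra, in general without identity. Such algebras are hereditary \cite{AG}, so hereditariness at infinite length is not new as long as no injective modules are prescribed. For regular rings at large, Bergman \cite{Berg} realized every distributive algebraic lattice with countably many compact elements as an ideal lattice, and Wehrung \cite{Weh1,Weh2} found obstructions at $\aleph_1$ and $\aleph_2$.

Our purpose is to replace the three hypotheses in Baccella's theorem (finite cofinal subset, lower subset, finite length) by necessary and sufficient conditions. We give $\Prim_R$ the Jacobson topology, which encodes the lattice of ideals, and we consider both sides at once. Let $A(R)$ (resp. $B(R)$) be the set of non-maximal primitive ideals whose simple right (resp. left) module is injective; at a maximal ideal both modules are injective. Say that $R$ \emph{realizes} a triple $(X,A,B)$ if some homeomorphism $X\to\Prim_R$ carries $A$ onto $A(R)$ and $B$ onto $B(R)$. Our main results are the following.
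\begin{itemize}
\item[(a)] A triple is realized by a hereditary semiartinian regular ring if and only if it satisfies the three topological conditions of Definition \ref{def triple} (Theorem \ref{main}).
\item[(b)] If $X$ is countable and $A,B$ consist of non-closed points, the triple is realized by a semiartinian regular ring if and only if $X$ is compact and scattered, has a base of compact open sets, and $A\cap B=\vu$ (Theorem \ref{countable}).
\end{itemize}
In both cases the ring can be taken locally matricial, hence unit-regular, over any field. For the posets of \cite{Bac}, (a) says that $I'$ may be an arbitrary set of non-maximal elements and that the algebra may always be taken hereditary (Corollary \ref{posets}). For countable posets, (b) answers Baccella's question. The case $A=B=\vu$ of (b) should be regarded as an algebraic counterpart of the description of spectra of separable AF algebras by Bratteli and Elliott \cite{BE}, and our proof uses Bratteli's diagrams \cite{Br}. We do not obtain a classification when the spectrum is uncountable and the ring is not hereditary, but we show that the conditions in (b) are then insufficient. We work over fields, whereas \cite{Bac} also allows division rings.

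The paper has eight sections. The first two collect what we need on scattered spaces and on $\Prim_R$, and the third derives the restrictions that hereditariness imposes. In section 4 a primitive ideal is adjoined to an algebra by means of a dual pair of projective modules. Section 5 contains the main step, which enlarges such a pair so as to make prescribed simple modules injective without losing projectivity. We prove (a) in section 6 and, by a different construction, (b) in section 7. Section 8 gives two uncountable counterexamples.

We close with some conventions. Compact spaces need not be Hausdorff, and \emph{hereditary} means right and left hereditary. Throughout, $F$ is a field. An $F$-algebra is \emph{locally matricial} if each finite subset lies in a subalgebra isomorphic to a finite product of full matrix algebras over $F$. Rings have an identity, except that in sections 2, 4, 5 and in the constructions we allow regular $F$-algebras without one. These have local units, and their modules are required to be unitary. We use freely the following facts on regular rings, which carry over to such algebras by adjoining an identity: all modules are flat; finitely generated submodules of projective modules are direct summands; projective modules are direct sums of principal one-sided ideals; countable families of orthogonal idempotents lift modulo any ideal (see \cite[Chapters 1 and 2]{Good} and \cite{Kap}).

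\section{Some preliminaries on scattered spaces.}

The \emph{specialization order} of a space $X$ is defined by $y\le x$ if every neighbourhood of $x$ contains $y$. As in \cite{Bac} we write $\{\le x\}$, $\{<x\}$ and $\{x\le\}$ for the obvious subsets. Open sets are lower subsets, and $\{x\le\}$ is the closure of $x$.

The space is \emph{scattered} if every nonempty closed subset has an isolated point. Equivalently, $X$ has a well ordering $\sqsubset$ all of whose initial segments are open. We always fix one. Then $y<x$ implies $y\sqsubset x$, so that $(X,\le)$ is an artinian poset.

\begin{definition}
A \emph{Loewy space} is a nonempty compact scattered space with a base of compact open sets. A \emph{null family} at a point $x$ is a family $(K_\lambda)_{\lambda\in\Lambda}$ of compact open sets not containing $x$, with repetitions allowed, such that the sets
\[
N(E)=\{x\}\cup\bigcup_{\lambda\in\Lambda\setminus E}K_\lambda\qquad(E\sbs\Lambda\text{ finite})
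\]
are open and form a base of neighbourhoods of $x$.
\end{definition}

Given such a family, $y<x$ if and only if $y\in K_\lambda$ for infinitely many $\lambda$.

\begin{definition}\label{def triple}
Let $X$ be a Loewy space and let $A,B$ be sets of non-maximal points. We call $(X,A,B)$ a \emph{hereditary triple} if the following hold.
\begin{itemize}
\item[(T1)] There is a null family at every point of $X$.
\item[(T2)] If $y\in A\cup B$ and $y<x$, then $\{\le x\}$ is a neighbourhood of $y$.
\item[(T3)] There is an ordinal valued function $\rho$ on the subspace $A\cup B$ which has a local minimum at every point and satisfies $\rho(A)\cap\rho(B)=\vu$.
\end{itemize}
\end{definition}

\begin{lem}\label{pigeon}
Assume that there is a null family at $y$, and let $(U_\mu)_{\mu\in M}$ be neighbourhoods of $y$. Let $\tau$ be an infinite cardinal such that $M$ is not a countable union of sets of cardinality $<\tau$. Then the points which lie in $U_\mu$ for at least $\tau$ indices form a neighbourhood of $y$.
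\end{lem}
\begin{proof}
Let $S$ be the set of the remaining points; then $y\notin S$. If $y\in\overline S$, infinitely many members $K_{\lambda_0},K_{\lambda_1},\dots$ of the null family meet $S$. Choose $z_n\in S\cap K_{\lambda_n}$. Every $U_\mu$ contains some $z_n$, while each $z_n$ lies in $U_\mu$ for fewer than $\tau$ indices. This contradicts the assumption on $M$.
\end{proof}

\begin{lem}\label{diagram}
Let $X$ be a countable Loewy space. There are finite sets $X_0\sbs X_1\sbs\cdots$ with union $X$, and compact open sets $U(y,n)$ for $y\in X_n$, such that:
\begin{enumerate}
\item $y\in U(y,n)\sbs\{\sqsubseteq y\}$, and for fixed $y$ these sets form a base of neighbourhoods of $y$;
\item $X=\bigcup_{y\in X_0}U(y,0)$ and $U(y,n)=\bigcup\{U(z,n+1)\mid z\in X_{n+1}\cap U(y,n)\}$;
\item if $z\in U(y,n)$, there is a sequence $y=y_n,y_{n+1},\dots$, eventually equal to $z$, with $y_{k+1}\in X_{k+1}\cap U(y_k,k)$ and $z\in U(y_k,k)$ for all $k\ge n$.
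\end{enumerate}
In particular there is a countable null family at every point.
\end{lem}
\begin{proof}
Given $y$, choose compact open sets $U_0\supset U_1\supset\cdots$ with intersection $\{\le y\}$. We claim that they form a base at $y$. Suppose that an open set $V\ni y$ contains none of them. By compactness and Zorn's lemma there is a minimal closed set $C\sbs X\setminus V$ meeting every $U_n$. Let $c$ be isolated in $C$. The closed set $C\setminus\{c\}$ misses $U_n$ for all large $n$, so $c\in\bigcap_nU_n=\{\le y\}\sbs V$, a contradiction.

Suppose that the data of index $n$ are given. For every $z\in X$ choose a compact open neighbourhood $U'(z)$ contained in $\{\sqsubseteq z\}$, in the $n$-th member of a countable base at $z$, and in each $U(y,n)$ which contains $z$. Each $U(y,n)$ is covered by finitely many $U'(z)$ with $z\in U(y,n)$. Let $X_{n+1}$ consist of these points $z$, the points of $X_n$ and the $n$-th point of $X$, and set $U(z,n+1)=U'(z)$. The data of index $0$ are obtained by covering $X$ in the same way. This gives (1) and (2).

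For (3), choose the $y_k$ successively by (2), taking $y_{k+1}=z$ as soon as $z\in X_{k+1}$. Finally, if $y\in X_n$, then (1)--(3) show that the sets $U(z,k+1)$, for $k\ge n$ and $y\ne z\in X_{k+1}\cap U(y,k)$, form a null family at $y$.
\end{proof}

\section{The space $\Prim_R$ when $R$ is semiartinian and regular.}

In this section $R$ is semiartinian and regular. We write $\p_x$ for the ideal represented by the point $x\in\Prim_R$; thus $y\le x$ means $\p_y\sbs\p_x$. The ring $R/\p_x$ has nonzero socle. Hence it has a unique faithful simple right module $V_x$ and a unique faithful simple left module $W_x$. These are vector spaces over a common division ring $D_x$, they are paired nondegenerately by $V_x\otimes_RW_x\is D_x$, and $\Soc(R/\p_x)\is W_x\otimes_{D_x}V_x$ (see \cite[Chapter IV]{Jac2}). If $x\ne y$, then $V_x\otimes_RW_y=0$, because one of $\p_x,\p_y$ is not contained in the other.

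For a right module $M$ and a left module $N$ we set
\[
M_x=M\otimes_RW_x,\qquad N_x=V_x\otimes_RN,\qquad \Supp M=\{x\mid M_x\ne0\},
\]
and define $\Supp N$ similarly. These functors are exact. For an idempotent $e$, both $eR$ and $Re$ have support $\Supp e=\{x\mid e\notin\p_x\}$. We say that $e$ has \emph{rank one at $x$} if $\dim eW_x=1$; then $eR/e\p_x\is V_x$ and $Re/\p_xe\is W_x$.

Every ideal is an intersection of primitive ideals. So $H\mapsto\Supp H$ is a bijection from ideals to open sets, the compact open sets are the supports of idempotents, and $\Supp(MH)=\Supp M\cap\Supp H$. If $x\in\Supp H$, the image of $H$ contains $\Soc(R/\p_x)$. Therefore every neighbourhood of $x$ contains the support of an idempotent of rank one at $x$. A homogeneous component of $\Soc(R/H)$ gives an isolated point of the closed set $\Prim_{R/H}$, so $\Prim_R$ is scattered. It is a Loewy space when $R\neq0$ has an identity. In that case $R$ is very well behaved exactly when all lower subsets of $\Prim_R$ are open.

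\begin{lem}\label{inj}
Assume that $R$ has an identity. Then $V_x$ is injective if and only if it is the full dual $W_x^*=\Hom_{D_x}(W_x,D_x)$. If $x\in A(R)$, then $\dim W_x$ is infinite and
\begin{equation}\label{EK}
|R/\p_x|=\dim V_x=|D_x|^{\dim W_x}>\dim W_x .
\end{equation}
The symmetric statements hold for $W_x$. In particular $A(R)\cap B(R)=\vu$.
\end{lem}
\begin{proof}
The module $W_x^*$ is injective because $W_x$ is flat. Its submodule $V_x$ is essential, since $f\cdot\Soc(R/\p_x)=V_x$ for $0\ne f\in W_x^*$. This proves the first statement.

The point $x$ is maximal exactly when $R/\p_x$ is artinian, that is, when $\dim W_x$ is finite. For $x\in A(R)$ the Erd\H os--Kaplansky theorem \cite[Chapter IX, \S5]{Jac1} gives $\dim W_x^*=|D_x|^{\dim W_x}$. Now \eqref{EK} follows from $|V_x|\le|R/\p_x|\le|\End_{D_x}(W_x)|=|D_x|^{\dim W_x}$.
\end{proof}

\begin{lem}\label{null}
If $e$ has rank one at $x$ and $e\p_x\is\bigoplus_{\lambda\in\Lambda}a_\lambda R$ with idempotents $a_\lambda$, then $(\Supp a_\lambda)_{\lambda\in\Lambda}$ is a null family at $x$. The same holds for left modules.
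\end{lem}
\begin{proof}
Since $(e\p_x)_x=0$, no $\Supp a_\lambda$ contains $x$. Regard the $a_\lambda R$ as submodules of $eR$. For finite $E\sbs\Lambda$, the module $M_E=eR/\bigoplus_{\lambda\in E}a_\lambda R$ is cyclic and projective, so its support is open. It has the submodule $\bigoplus_{\lambda\notin E}a_\lambda R$ with factor $V_x$, so this support is $N(E)$. If $H$ is an ideal with $x\in\Supp H$, then $e\in eH+e\p_x$. Hence $M_E=M_EH$ for some $E$, and $N(E)\sbs\Supp H$.
\end{proof}

\section{The restrictions imposed by hereditariness.}

\begin{pro}\label{necessary}
If $R\neq0$ is a hereditary, semiartinian and regular ring, then $(\Prim_R,A(R),B(R))$ is a hereditary triple.
\end{pro}
\begin{proof}
Condition (T1) follows from Lemma \ref{null}.

(T2) By symmetry assume that $y\in A(R)$ and $y<x$. Take $e$ of rank one at $x$ and write $\p_xe\is\bigoplus_\mu Rf_\mu$. The sets $\Supp f_\mu$ form a null family at $x$, so $M=\{\mu\mid y\in\Supp f_\mu\}$ is infinite. Moreover $V_ye\is\bigoplus_{\mu\in M}V_yf_\mu$, because $V_y\otimes_RW_x=0$.

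Suppose that $M$ is countable. By regularity the sum of the corresponding summands of $\p_xe$ can be written as $\bigoplus_nRh_n$ with orthogonal idempotents $h_n$ such that $V_yh_n\ne0$. Replacing $h_n$ by $eh_n$, we may assume that $h_n\in eRe$. Choose $0\ne v_n\in V_yh_n$. As $V_y$ is injective, the homomorphism $\bigoplus_nh_nR\to V_y$ with $h_n\mapsto v_n$ is given by an element $v\in V_y$. Then $veh_n=v_n\ne0$ for all $n$, although $ve\in\bigoplus_nV_yh_n$. This is impossible.

Thus $M$ is uncountable. By Lemma \ref{pigeon}, the points lying in infinitely many of the sets $\Supp f_\mu$ form a neighbourhood of $y$. All of them are $<x$.

(T3) Put $s(z)=|R/\p_z|$ and let $x\in A(R)$. Let $H$ be the preimage of $\Soc(R/\p_x)$ in $R$ and write $H=\bigoplus_\mu Rf_\mu$. Then $V_x=\bigoplus_\mu V_xf_\mu$, and each summand is finite dimensional. By \eqref{EK}, exactly $s(x)$ of the sets $\Supp f_\mu$ contain $x$. Also $s(x)^{\aleph_0}=s(x)$, so $s(x)$ has uncountable cofinality. Lemma \ref{pigeon} yields a neighbourhood of $x$ each of whose points $z$ lies in at least $s(x)$ of these sets. As $\bigoplus_\mu V_zf_\mu$ embeds in $V_z$, for such $z$ we get
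\[
s(z)\ge\dim V_z\ge s(x).
\]
If in addition $z\in B(R)$, then $s(z)>\dim V_z\ge s(x)$ by Lemma \ref{inj}. The symmetric statement holds at points of $B(R)$. So we may define $\rho(x)$ to be $s(x)$ on $A(R)$ and the ordinal $s(x)+1$ on $B(R)$.
\end{proof}

\section{Dual pairs and the adjunction of a primitive ideal.}

Let us call an $F$-algebra $J$, with or without identity, \emph{good} if it is locally matricial, semiartinian and hereditary. Then $D_y=F$ for all $y$. By Auslander's lemma \cite{Aus}, a semiartinian algebra is hereditary as soon as its simple right and left modules have projective dimension at most one.

We need the following piece of Morita theory \cite{AM}. Let $J$ be a \emph{corner} of a regular algebra $T$, that is, a subalgebra with $JTJ=J$. The functor $-\otimes_JJT$ is exact and preserves projectives. It is an equivalence from right $J$-modules to the right $T$-modules $M$ with $M=M\cdot TJT$, and similarly on the left. It identifies $\Prim_J$ with the open subspace of $\Prim_T$ defined by $TJT$, leaving $V_ya$ and $aW_y$ unchanged for idempotents $a\in J$. It follows that the union of a chain of good algebras, each a corner of the later ones, is good.

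\begin{definition}
A \emph{dual pair} over a good algebra $J$ consists of a projective right module $P$, a projective left module $Q$ and a bimodule map $\langle\,,\rangle\colon Q\otimes_FP\to J$ such that the induced form $Q_y\times P_y\to F$ is nondegenerate for every $y\in\Prim_J$. The pair is \emph{right full at $y$} if $Q_y=P_y^*$, and \emph{left full at $y$} if $P_y=Q_y^*$. The \emph{standard pair} of an idempotent $a$ is $(aJ,Ja)$, with the multiplication of $J$.
\end{definition}

Orthogonal direct sums of dual pairs are dual pairs. Fullness at $y$ passes to finite orthogonal sums and to orthogonal summands.

Given a dual pair, form the ring of the corresponding Morita context and adjoin an identity $e$ to its lower right corner:
\begin{equation}\label{context}
T=\begin{pmatrix}J&Q\\ P&Fe\oplus(P\otimes_JQ)\end{pmatrix}.
\end{equation}

\begin{pro}\label{adjoin}
The algebra $T$ is good and has $J$ as a corner. Its spectrum consists of the open subspace $\Prim_J$ and one further point $x$, with $\p_x=TJT$ and $V_x\is W_x\is F$. Moreover:
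\begin{enumerate}
\item for $y\in\Prim_J$ the simple $T$-modules at $y$ are $V_y\oplus Q_y$ and $W_y\oplus P_y$, and the standard pair of $e$ induces at $y$ the given form $Q_y\times P_y\to F$;
\item if $P\is\bigoplus_ia_iJ$ with idempotents $a_i$, then $(\Supp a_i)_i$ is a null family at $x$.
\end{enumerate}
\end{pro}
\begin{proof}
We begin with a version of Litoff's theorem. Let $P_1\sbs P$ be finitely generated. We claim that the restriction map $Q\to\Hom_J(P_1,J)$ is onto. Otherwise its cokernel, being finitely generated, maps onto some $W_y$. This gives a nonzero element of $\Hom_J(\Hom_J(P_1,J),W_y)\is(P_1)_y\sbs P_y$ which is orthogonal to $Q_y$, a contradiction.

By the dual basis lemma there is therefore an element $g_1\in P_1\otimes_J Q$ acting as the identity on $P_1$, and $g_1$ is idempotent. Now let $Q_1\sbs Q$ be finitely generated. The symmetric argument, applied to the dual pair $((e-g_1)P,Q(e-g_1))$, gives an idempotent $g_2$, orthogonal to $g_1$, acting as the identity on $Q_1(e-g_1)$. Thus $g=g_1+g_2\in P\otimes_JQ$ acts as the identity on both $P_1$ and $Q_1$.

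Consequently each finite subset of $T$ lies in a subalgebra $uTu\times F(e-g)$, where $u=a+g$ with idempotents $a\in J$ and $g\in P\otimes_JQ$. Since $u\in TJT$, the algebra $uTu$ is a corner of a matrix algebra over $J$. So $T$ is locally matricial.

As $T/TJT\is F$, the remarks on corners show that $T$ is semiartinian with the stated spectrum, that (1) holds, and that the simple modules at points of $\Prim_J$ have projective dimension at most one. The remaining simple right module is $eT/e\p_x$, and $e\p_x\is P\otimes_JJT$ is projective. The left side is symmetric, so $T$ is hereditary. Finally, (2) follows from Lemma \ref{null}.
\end{proof}

\section{Making a dual pair full.}

To make a pair right full at $y$ we must add generators to $Q$. Each new generator also acts at points other than $y$, and there it has to be independent of the others. We shall not always be able to arrange this by enlarging $P$, because the dual of $P_z$ would then keep growing. Instead we prescribe the generators on a fixed part of $P$ by means of an independent family of functions. We use the Hewitt--Marczewski--Pondiczery theorem \cite[2.3.15]{Eng} in the following form: if $\kappa$ is infinite and $W$ is a nonempty set with $|W|\le\kappa$, there are maps $\phi_\xi\colon\kappa\to W$, for $\xi<2^\kappa$, such that $(\phi_{\xi_1},\dots,\phi_{\xi_n})\colon\kappa\to W^n$ is onto whenever $\xi_1,\dots,\xi_n$ are distinct.

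\begin{pro}\label{full}
Let $J$ be a good algebra with spectrum $Y$, and let $\kappa\ge|F|,|Y|$ be an infinite cardinal. Let $L\sbs Z\sbs G\sbs Y$, with $G$ open and $Z$ closed in $G$. Let $(P,Q)$ be a dual pair, and let $\bigoplus_{z\in Y}S(z)$ be a direct summand of $P$ with $\Supp S(z)\sbs\{\sqsubseteq z\}$. Assume that $\dim P_z\le\kappa$ and $\dim W_z\le\kappa$ for $z\in Z$, and that all standard pairs are right full at the points of $L$. Then $(P,Q)$ extends to a dual pair $(P\oplus P',Q\oplus Q')$ such that:
\begin{enumerate}
\item $P'$ and $Q'$ have support in $G$, and each is a direct sum of at most $2^\kappa$ submodules of principal one-sided ideals;
\item $\dim P'_z\le\kappa$ for $z\in Z$;
\item $\langle Q,P'\rangle=0$, and $Q'_z$ vanishes on $S(z)_z$ for $z\notin L$;
\item the new pair is right full at every point of $L$.
\end{enumerate}
\end{pro}
\begin{proof}
We may assume that $L\ne\vu$. For $z\in Z$ choose an idempotent $\ep_z$ of rank one at $z$, with support in $G\cap\{\sqsubseteq z\}$. Add to $(P,Q)$, orthogonally, $\kappa$ copies of the standard pair of each $\ep_z$. Call the result $(\tilde P,\tilde Q)$ and write $C(z)=(\ep_zJ)^{(\kappa)}\sbs\tilde P$. For $z\in Z$ we have $\dim\tilde P_z\le\kappa$ and $|W_z|\le\kappa$. The subspace $E_z=C(z)_z$ of $\tilde P_z$ has a basis indexed by $\kappa$, on which every element of $\tilde Q_z$ has finite support.

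Choose linear maps $\phi_{z,\xi}\colon E_z\to W_z$, for $\xi<2^\kappa$, any finitely many of which are jointly onto. Then $v\mapsto v\circ\phi_{z,\xi}$ is injective on $V_z$, and the subspaces
\[
\Phi_{z,\xi}=\{v\circ\phi_{z,\xi}\mid v\in V_z\}\sbs E_z^*\qquad(\xi<2^\kappa)
\]
are independent.

List all pairs $(y,f)$ with $y\in L$ and $f\in\tilde P_y^*$ as $(y_\mu,f_\mu)$, $\mu<2^\kappa$, allowing repetitions. We define recursively a set $M\sbs 2^\kappa$ and, for $\mu\in M$, distinct ordinals $\xi_\mu<2^\kappa$ and homomorphisms $t^\mu\colon\tilde P\to\ep_{y_\mu}J$. Write $t^\mu_z\colon\tilde P_z\to\ep_{y_\mu}W_z$ for the induced map, and set
\[
Q^\mu_z=\tilde Q_z+\sum_{\nu\in M,\ \nu<\mu}\{v\circ t^\nu_z\mid v\in V_z\ep_{y_\nu}\}\ \sbs\ \tilde P_z^*.
\]
We put $\mu$ into $M$ exactly when $f_\mu\notin Q^\mu_{y_\mu}$. In that case, with $y=y_\mu$, we require:
\begin{itemize}
\item[(i)] $f_\mu=v\circ t^\mu_y$ for some $v\in V_y\ep_y$;
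\item[(ii)] $t^\mu_z$ agrees with $\ep_y\phi_{z,\xi_\mu}$ on $E_z$ for $z\in Z\setminus\{y\}$;
\item[(iii)] $t^\mu_z$ vanishes on $S(z)_z$ for $z\ne y$;
\item[(iv)] $v\circ t^\mu_z\notin Q^\mu_z$ whenever $z\in Z$ and $0\ne v\in V_z\ep_y$.
\end{itemize}

\emph{Choice of $\xi_\mu$.} For $z\in Z$, let $\Gamma_z\sbs E_z^*$ be spanned by the functionals of finite support and by the restrictions of the $f_\nu$ with $\nu<\mu$ and $y_\nu=z$. By (i) and (ii) for the earlier steps,
\begin{equation}\label{restr}
Q^\mu_z|_{E_z}\sbs\Gamma_z+\sum_{\nu\in M,\ \nu<\mu}\Phi_{z,\xi_\nu}.
\end{equation}
Since $\dim\Gamma_z\le\kappa+|\mu|$, the elements of $\Gamma_z\cap\bigoplus_\xi\Phi_{z,\xi}$ involve at most $\kappa+|\mu|$ indices $\xi$ altogether. As $|Z|\le\kappa$ and $\kappa+|\mu|<2^\kappa$, we can choose $\xi_\mu$ different from all these indices, for all $z\in Z$, and from all earlier $\xi_\nu$. By \eqref{restr},
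\begin{equation}\label{generic}
\Phi_{z,\xi_\mu}\cap Q^\mu_z|_{E_z}=0\qquad\text{for all }z\in Z.
\end{equation}

\emph{Choice of $t^\mu$.} Let $q\in\tilde P$ and take an idempotent $a$ with $qa=q$. The functional $w\mapsto f_\mu(q\otimes w)$ on $W_y$ depends only on $aw$. Since the standard pair of $a$ is right full at $y$, this functional is given by an element of $V_ya$. We obtain a homomorphism $\tilde P\to V_y$. By projectivity it lifts along the epimorphism $\ep_yJ\to V_y$, and a lifting satisfies (i).

For $z\sqsubset y$ the summands $S(z)$ and $C(z)$ vanish at $y$, so the lifting can be redefined on them without affecting (i). Make it zero on these $S(z)$. On these $C(z)$ define it so that (ii) holds; this is possible since $\ep_yJ\ep_z$ maps a nonzero vector of $\ep_zW_z$ onto all of $\ep_yW_z$. For $z\sqsupset y$, conditions (ii) and (iii) hold because $\ep_yW_z=0$. Finally, (iv) follows for $z\ne y$ from (ii) and \eqref{generic}, and for $z=y$ from (i) and $\dim V_y\ep_y=1$. This completes the recursion.

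Let $H$ be the ideal with support $G\setminus Z$, and set
\[
P\oplus P'=\tilde P\oplus\bigoplus_{\mu\in M}\ep_{y_\mu}H,\qquad
Q\oplus Q'=\tilde Q\oplus\bigoplus_{\mu\in M}J\ep_{y_\mu}.
\]
These modules are projective, since $J$ is hereditary. Pair them by
\[
\bigl\langle(q,(c_\mu)),(p,(d_\mu))\bigr\rangle=\langle q,p\rangle+\sum_{\mu\in M}c_\mu\bigl(t^\mu(p)+d_\mu\bigr).
\]
At a point outside $G$ nothing has changed. At $z\in G\setminus Z$ we have $(\ep_{y_\mu}H)_z=\ep_{y_\mu}W_z$. The form is then block triangular with two nondegenerate diagonal blocks, so it is nondegenerate. At $z\in Z$ we have $(P\oplus P')_z=\tilde P_z$. By (iv) the space $(Q\oplus Q')_z$ embeds in $\tilde P_z^*$, and it contains $\tilde Q_z$. So the form is nondegenerate there too.

Properties (1) and (2) are clear, and (3) follows from (iii). Every $f_\mu$ lies in $(Q\oplus Q')_{y_\mu}$, which is (4).
\end{proof}

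\section{Hereditary algebras with prescribed spectrum and injective simple modules.}

\begin{theo}\label{main}
Let $X$ be a nonempty topological space, let $A,B\sbs X$ and let $F$ be a field. The following conditions are equivalent:
\begin{enumerate}
\item $(X,A,B)$ is realized by a hereditary, semiartinian and regular ring.
\item $(X,A,B)$ is realized by a hereditary, semiartinian and locally matricial $F$-algebra with identity.
\item $(X,A,B)$ is a hereditary triple.
\end{enumerate}
If these hold, $X$ is countable and $A=B=\vu$, then the algebra can be taken of countable dimension.
\end{theo}
\begin{proof}
(2)$\Rightarrow$(1) is obvious, and (1)$\Rightarrow$(3) is Proposition \ref{necessary}. Assume (3).

At each $x\in X$ fix a null family, indexed by a set $\Lambda_x$. After discarding finitely many members we may assume that all lie in $\{\sqsubset x\}$. We may also assume that the image of $\rho$ is an ordinal. For $\alpha$ in this image put $L_\alpha=\rho^{-1}(\alpha)$, and call $\alpha$ \emph{right} if $L_\alpha\sbs A$ and \emph{left} if $L_\alpha\sbs B$. Choose infinite cardinals $\kappa_\alpha$, not smaller than $|F|$, $|X|$ or any $|\Lambda_x|$, with $\kappa_\alpha\ge2^{\kappa_\beta}$ for $\beta<\alpha$.

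For each initial segment $Y$ of $(X,\sqsubset)$ we construct an algebra $J_Y$ with orthogonal idempotents $e_y$, $y\in Y$, such that $J_Y=\bigoplus_{y,z\in Y}e_yJ_Ye_z$. It will be a corner of the later algebras and will have these properties:
\begin{itemize}
\item[(a)] $J_Y$ is good, and its spectrum is the subspace $Y$ of $X$.
\item[(b)] All standard pairs are right full at the points of $A\cap Y$ and left full at the points of $B\cap Y$.
\item[(c)] If $y<x$ in $Y$ and $y\notin A\cup B$, then the standard pair of $e_x$ is neither right nor left full at $y$.
\item[(d)] For $z\in Y\cap\overline{L_\alpha}$ we have $\dim W_z\le\kappa_\alpha$ if $\alpha$ is right, and $\dim V_z\le\kappa_\alpha$ if $\alpha$ is left.
\end{itemize}
It is enough to check (b) for the idempotents $e_x$. We start with $J_\vu=0$ and take unions at limit steps, which preserves (a)--(d). So let $Y=\{\sqsubset x\}$, and assume that $J=J_Y$ is constructed. We shall build a dual pair over $J$ and apply Proposition \ref{adjoin}.

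\emph{The initial pair.} Let $O$ be the interior of $\{<x\}$. Since $\{<x\}=\{\le x\}\cap Y$, condition (T2) shows that $O$ contains every point of $A\cup B$ below $x$. Write the members of the null family at $x$ as $K_\lambda=\Supp a_\lambda$, with idempotents $a_\lambda\in J$. For $z\in O$ choose an idempotent $b_z$ of rank one at $z$, with support in $O\cap\{\sqsubseteq z\}$.

We start from the orthogonal sum of the standard pairs of all the $a_\lambda$ and of $\aleph_0$ copies of the standard pair of each $b_z$. Set $S(z)=(b_zJ)^{(\aleph_0)}$ for $z\in O$ and $S(z)=0$ otherwise.

\emph{The enlargements.} For each $\alpha$ set
\[
G_\alpha=O\setminus\overline{\textstyle\bigcup_{\beta<\alpha}L_\beta}\,,\qquad Z_\alpha=G_\alpha\cap\overline{L_\alpha}.
\]
By (T3) we have $L_\alpha\cap O\sbs Z_\alpha$. For $\alpha=0,1,\dots$ in turn, enlarge the current pair by Proposition \ref{full}, applied to $L_\alpha\cap O\sbs Z_\alpha\sbs G_\alpha$, to $\kappa_\alpha$ and to the summands $S(z)$. When $\alpha$ is left, use the mirror image of that proposition, with the summands $(Jb_z)^{(\aleph_0)}$. At limit ordinals take unions. These are dual pairs, since each step only adds direct summands. Let $(P,Q)$ be the final pair.

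We must check the bounds on dimensions which the proposition requires. Let $\alpha$ be right and $z\in Y\cap\overline{L_\alpha}$, so that $\dim W_z\le\kappa_\alpha$ by (d). The initial pair and the steps $\beta<\alpha$ contribute to $P$ at most $\kappa_\alpha$ summands, each a submodule of a principal right ideal. Hence they contribute dimension at most $\kappa_\alpha$ at $z$, and step $\alpha$ can be performed. That step adds dimension at most $\kappa_\alpha$ if $z\in Z_\alpha$, and nothing otherwise. A step $\beta>\alpha$ adds nothing at $z$, because $G_\beta\cap\overline{L_\alpha}=\vu$. Thus
\begin{equation}\label{bound}
\dim P_z\le\kappa_\alpha\qquad\text{for all }z\in Y\cap\overline{L_\alpha}.
\end{equation}
The case of a left $\alpha$ is symmetric.

\emph{Verification of (a)--(d).} Let $J_{Y\cup\{x\}}$ be the algebra \eqref{context}, with $e_x=e$, and identify its new primitive ideal with $x$. Property (d) follows from \eqref{bound}, its mirror image and Proposition \ref{adjoin}(1).

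The module $P$ is the direct sum of the $a_\lambda J$ and of principal right ideals with supports in $O$. Each point of $O$ lies in infinitely many $K_\lambda$. So the null family of Proposition \ref{adjoin}(2) defines the same neighbourhoods of $x$ as $(K_\lambda)$ does. This proves (a).

Let $y\in A\cap Y$. If $y<x$, then $y\in L_\alpha\cap O$ for some right $\alpha$. Step $\alpha$ makes the pair right full at $y$, and later steps change nothing at $y$. If $y\not<x$, then $y\notin O$ and $y$ lies in only finitely many $K_\lambda$. At $y$ the pair is then a finite orthogonal sum of right full pairs. The points of $B\cap Y$ are treated symmetrically, and at $x$ itself all spaces are finite dimensional. This proves (b).

Let $y<x$ with $y\notin A\cup B$. If $y\notin O$, then at $y$ the pair is an orthogonal sum of infinitely many nonzero pairs, so it is full on neither side. Suppose that $y\in O$. The initial left module induces on $S(y)_y\is F^{(\aleph_0)}$ only functionals of finite support. Every summand added to it later vanishes on $S(y)_y$, by Proposition \ref{full}(3) and its mirror image. So the pair is not right full at $y$, and symmetrically it is not left full. This proves (c) and completes the recursion.

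Since $X$ is compact, $T=J_X$ has an idempotent $u$ with support $X$. Then $TuT=T$, so $R=uTu$ is a good algebra with identity and with spectrum $X$. The standard pair of $u$ is right full at $y$ if and only if all standard pairs are, because every $aT$ is a direct summand of some $(uT)^n$. The same is true on the left. By Lemma \ref{inj}, (b) and (c),
\[
A\sbs A(R),\qquad B\sbs B(R),\qquad A(R)\cup B(R)\sbs A\cup B.
\]
As $A(R)\cap B(R)=\vu$, the algebra $R$ realizes $(X,A,B)$.

If $X$ is countable, Lemma \ref{diagram} allows us to take each $\Lambda_x$ countable. If also $A=B=\vu$, there are no enlargements, and every $J_Y$ has countable dimension.
\end{proof}

We now specialize to posets. The hypothesis of the next result holds for every artinian poset with a finite cofinal subset. It also holds for the remaining spectra obtained in \cite[Theorem 9.5]{Bac}, with $m$ the additional maximal element.

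\begin{cor}\label{posets}
Let $I$ be an artinian poset with a maximal element $m$ such that $\{i\le\}$ has a finite cofinal subset for every $i\nleqslant m$. Let $A,B$ be sets of non-maximal elements of $I$. The following conditions are equivalent:
\begin{enumerate}
\item There are a hereditary, semiartinian and regular ring $R$ and an order isomorphism $I\to\Prim_R$ carrying $A$ onto $A(R)$ and $B$ onto $B(R)$.
\item $A\cap B=\vu$, and there is no chain $i_0<i_1<\cdots$ with $i_{2n}\in A$ and $i_{2n+1}\in B$ for all $n$.
\end{enumerate}
In this case $R$ can be chosen locally matricial over any field, very well behaved if $I$ has a finite cofinal subset, and of countable dimension if $I$ is countable and $A=B=\vu$. In particular, if $B=\vu$, then $A$ is arbitrary.
\end{cor}
\begin{proof}
Assume (1). By (T3), $A\cap B=\vu$, and $\rho$ would decrease strictly along a chain as in (2).

Assume (2). Topologize $I$ by taking as a base the sets $\{\le i\}$ for $i\ne m$, together with the sets $\bigcup_{m'\in\mathbf M\setminus E}\{\le m'\}$. Here $\mathbf M$ is the set of maximal elements and $E\sbs\mathbf M\setminus\{m\}$ is finite. Every element lies below a maximal one, and an element below infinitely many of them lies below $m$. Hence $I$ is compact, the basic sets are compact, and the specialization order is the given one. A well ordering which extends $\le$ and has $m$ last shows that $I$ is scattered. If $\mathbf M$ is finite, all lower subsets are open.

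A null family at $i$ consists of the sets $\{\le j\}$ with $j<i$, each repeated infinitely often; for $i=m$ we add each $\{\le m'\}$ with $m\ne m'\in\mathbf M$ once. Condition (T2) holds since $\{\le y\}$ is open for non-maximal $y$.

Say that $x,y\in A\cup B$ are \emph{opposite} if one lies in $A$ and the other in $B$. By (2) we can define recursively
\[
r(y)=\sup\{r(x)+1\mid x>y,\ x\text{ opposite to }y\}.
\]
If $y<x$ in $A\cup B$, then $r(y)\ge r(x)$, strictly so when they are opposite. Thus (T3) holds with $\rho=2\cdot r$ on $A$ and $\rho=2\cdot r+1$ on $B$. Now apply Theorem \ref{main}.
\end{proof}

For instance, every nonempty artinian poset with a finite cofinal subset is the spectrum of a hereditary, semiartinian and unit-regular right $V$-ring.

\section{Countable spectra.}

For countable spaces (T1) is automatic. We show that (T2) and (T3) reduce to $A\cap B=\vu$ once hereditariness is given up.

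\begin{theo}\label{countable}
Let $X$ be a nonempty countable space, let $A,B$ be sets of non-closed points and let $F$ be a field. The following conditions are equivalent:
\begin{enumerate}
\item $(X,A,B)$ is realized by a semiartinian and regular ring.
\item $(X,A,B)$ is realized by a semiartinian and locally matricial $F$-algebra with identity.
\item $X$ is a Loewy space and $A\cap B=\vu$.
\end{enumerate}
\end{theo}
\begin{proof}
In view of section 2, only (3)$\Rightarrow$(2) needs proof. Take the data of Lemma \ref{diagram}.

\emph{Paths and matrices.} A \emph{path} is a sequence $\sigma=(\sigma_n)_{n\ge0}$ with $\sigma_n\in X_n$ and $\sigma_{n+1}\in U(\sigma_n,n)$. Paths are non-increasing for $\sqsubset$, hence eventually constant. Let $\Omega_y$ be the set of paths with final value $y$, and let $\Omega_{y,m}$ be the finite set of those equal to $y$ from the index $m$ on. By Lemma \ref{diagram}(2), $\Omega_{y,m}\neq\vu$ for $y\in X_m$. If $\sigma_m=y$, let $\sigma^m\in\Omega_{y,m}$ be the path which agrees with $\sigma$ up to the index $m$. We say that $\sigma$ \emph{leaves $y$ at $m$} if $\sigma_m=y\ne\sigma_{m+1}$.

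Let $\mathcal M_y$ be the algebra of $\Omega_y\times\Omega_y$ matrices over $F$ which are column-finite if $y\in A$, row-finite if $y\in B$, and both otherwise. Let $H_y$ be its ideal of matrices having, in these three cases, finitely many nonzero rows, columns, or entries. Then $H_y=W_y\otimes_FV_y$, where
\begin{equation}\label{spaces}
V_y=\begin{cases}F^{\Omega_y}&\text{if }y\in A,\\F^{(\Omega_y)}&\text{otherwise,}\end{cases}\qquad
W_y=\begin{cases}F^{\Omega_y}&\text{if }y\in B,\\F^{(\Omega_y)}&\text{otherwise.}\end{cases}
\end{equation}
We work inside $\prod_y\mathcal M_y$, viewed as an algebra of block diagonal matrices indexed by all paths.

For a matrix $c$ indexed by $\Omega_{y,m}$, define $[c]_{y,m}$ as follows. Its $(\sigma,\tau)$-entry is $c(\sigma^m,\tau^m)$ if $\sigma_m=\tau_m=y$ and $\sigma,\tau$ agree beyond $m$, and is zero otherwise. Let $[c]'_{y,m}$ be the part of $[c]_{y,m}$ indexed by the paths leaving $y$ at $m$. Both assignments are multiplicative in $c$, and $[c]'_{y,m}$ is a finite sum of matrices $[d]_{z,m+1}$ with $z\sqsubset y$.

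For $a\in H_y$, let $a_m$ be the submatrix indexed by $\Omega_{y,m}$, and set
\[
\hat a=a+\sum_m[a_m]'_{y,m}.
\]
The summands are indexed by disjoint sets of paths. Put
\[
R=\sum_y\hat H_y,\qquad R_y=\sum_{z\sqsubseteq y}\hat H_z,\qquad R_y^-=\sum_{z\sqsubset y}\hat H_z.
\]

\emph{$R$ is an algebra.} If $c$ is indexed by $\Omega_{y,m}$ and is extended by zeros to $\Omega_y$, then $\hat c-[c]_{y,m}=\sum_{k<m}[c_k]'_{y,k}$. By induction on $y$ we get
\begin{equation}\label{cong}
[c]'_{y,m}\in R_y^-\qquad\text{and}\qquad[c]_{y,m}\in\hat c+R_y^-.
\end{equation}
In particular $R$ contains the idempotents $p_{y,m}=[1]_{y,m}$ and the identity $\sum_{y\in X_0}p_{y,0}$.

Let $a,b\in H_y$. Either $b$ has finitely many nonzero rows or $a$ has finitely many nonzero columns. Therefore $(ab)_m=a_mb_m$ for large $m$, and $\hat a\hat b\in\widehat{ab}+R_y^-$ by \eqref{cong}.

Next let $a\in H_y$ and $b\in H_z$ with $z\sqsubset y$, and let $a'$ be the $\Omega_z$-block of $\hat a$. Suppose that $\hat a(\sigma,\tau)\ne0$ and that one of $\sigma,\tau$ has the value $z$ at an index $k$. Then both leave $y$ at the same index $m<k$, and they agree beyond $m$. Consequently $a'$ is block diagonal with respect to $\Omega_{z,k}$ and its complement, for every $k$. Likewise $\hat a$ is block diagonal with respect to the set of paths leaving $z$ at $k$ and its complement, and its block on that set is $[a'_k]'_{z,k}$. It follows that
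\[
\hat a\hat b=\widehat{a'b}\qquad\text{and}\qquad\hat b\hat a=\widehat{ba'}.
\]
Thus $R$ is an algebra and the $R_y$ form a well ordered chain of ideals. Taking the $\Omega_y$-block gives $R_y/R_y^-\is H_y$.

\emph{$R$ is locally matricial.} Assume inductively that $K=R_y^-$ is locally matricial. By Litoff's theorem \cite[Chapter IV]{Jac2}, any finite subset of $H_y$ lies in a subalgebra isomorphic to some $\mathbb M_n(F)$. For large $m$ the map $a\mapsto a+\sum_{k\ge m}[a_k]'_{y,k}$ is multiplicative on this subalgebra. So any finite subset of $R_y$ lies in $C+\Delta$, where $C\is\mathbb M_n(F)$ is a subalgebra and $\Delta\sbs K$ is finite.

Let $c_{ij}$ be matrix units of $C$ and put $c_0=1-\sum_ic_{ii}$. Since $K$ is regular, there is an idempotent $u_1\in c_{11}Kc_{11}$ fixing each $c_{1i}\Delta$ from the left and each $\Delta c_{i1}$ from the right. Similarly there is an idempotent $u_0\in c_0Kc_0$ fixing $c_0\Delta$ from the left and $\Delta c_0$ from the right. The idempotent $u=u_0+\sum_ic_{i1}u_1c_{1i}\in K$ commutes with $C$, and $\Delta\sbs uKu$. Hence $C+\Delta$ lies in the locally matricial subalgebra $uKu\times(1-u)C$ of $R_y$.

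\emph{The spectrum.} Given a nonzero right module $M$, let $y$ be least with $MR_y\ne0$. Then $MR_y$ is a unitary $H_y$-module, hence a direct sum of copies of $V_y$. The left side is symmetric. So $R$ is semiartinian, and its simple modules are those in \eqref{spaces}, with $R$ acting through the $\Omega_y$-blocks. This identifies $\Prim_R$ with $X$ as a set. By Lemma \ref{diagram}(2) and (3), $\Supp p_{y,m}=U(y,m)$, so every open set of $X$ is open in $\Prim_R$.

For the converse, note first that if $r\in R_y^-$, then $p_{y,n}rp_{y,n}=0$ for large $n$. Indeed, let $b\in H_z$ with $z\sqsubset y$. For some $k$, all nonzero rows or all nonzero columns of $b$ have indices in $\Omega_{z,k}$; say the rows. Then every nonzero row of $\hat b$ has an index $\sigma$ with $\sigma_k\sqsubseteq z$. So $p_{y,n}\hat b=0$ for $n\ge k$.

Now let $H$ be an ideal with $y\in\Supp H$. The image of $H\cap R_y$ in the simple algebra $H_y$ is nonzero, so $H$ contains an element $h\in p_{y,m}+R_y^-$ for some $m$ with $y\in X_m$. For large $n$ we have $p_{y,n}hp_{y,n}=p_{y,n}p_{y,m}p_{y,n}$. This is a nonzero element of the simple algebra of all $[c]_{y,n}$. Hence $p_{y,n}\in H$ and $U(y,n)\sbs\Supp H$. The two topologies therefore agree.

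Finally, $\Omega_y$ is infinite for non-maximal $y$. So \eqref{spaces} and Lemma \ref{inj} give $A(R)=A$ and $B(R)=B$.
\end{proof}

\begin{cor}\label{countposets}
A nonempty countable poset is isomorphic to $\Simp_R$ for some semiartinian and regular ring $R$ if and only if it is the specialization order of a Loewy space. In that case $R$ can be taken to be a hereditary locally matricial algebra of countable dimension over any field.
\end{cor}
\begin{proof}
Combine section 2, Lemma \ref{diagram} and Theorem \ref{main} with $A=B=\vu$.
\end{proof}

\begin{re}
It is not enough that the poset be artinian and that all its maximal chains have a greatest element. Take elements $x_n,y_m$ with only the relations $x_n<y_m$ for $n\le m$. The sets $\{x_n\le\}$ have the finite intersection property but empty intersection, so no compact topology has this specialization order.
\end{re}

\section{Two uncountable examples.}

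Our first example shows that the cardinality bound in Corollary \ref{countposets} is the best possible.

\begin{ex}
There exists a poset of cardinality $\aleph_1$ which is the specialization order of a Loewy space, but is not isomorphic to $\Prim_R$ for any semiartinian and regular ring $R$.
\end{ex}
\begin{proof}
Let $Y$ consist of points $p$, $q$, $x_n$, $y_\alpha$ and $m_{n,\alpha}$, for $n<\omega$ and $\alpha<\omega_1$. Define the \emph{columns} and the \emph{rows}
\[
C_n=\{x_n\}\cup\{m_{n,\alpha}\mid\alpha<\omega_1\},\qquad
C'_\alpha=\{y_\alpha\}\cup\{m_{n,\alpha}\mid n<\omega\}.
\]
Let the points $m_{n,\alpha}$ be isolated. A basic neighbourhood of $x_n$ (resp. $y_\alpha$) is its column (resp. row) with finitely many other points removed. A basic neighbourhood of $p$ consists of $p$, all the $y_\alpha$ and all but finitely many columns. A basic neighbourhood of $q$ consists of $q$, all the $x_n$ and all but finitely many rows. These sets are compact and open, and $Y$ is a Loewy space. Its only strict relations are $y_\alpha<p$ and $x_n<q$.

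The sets
\[
(C_n\setminus\{m_{n,\alpha}\})\cup\{q\}\qquad\text{and}\qquad(C'_\alpha\setminus\{m_{n,\alpha}\})\cup\{p\}
\]
are closed. For each such set $C$ adjoin an isolated point $z_C$. As further basic open sets take $U\cup\{z_C\mid C\cap U\ne\vu\}$, for $U$ compact and open in $Y$. The result is a Loewy space $I$ of cardinality $\aleph_1$, in which $\{z_C\le\}=\{z_C\}\cup C$ and the order on $Y$ is unchanged.

Suppose that the poset $I$ is $\Prim_R$, and from now on use the Jacobson topology. By an accumulation point of a set we mean a point each of whose neighbourhoods contains infinitely many of its elements. The sets $\{z_C\le\}$ are closed. Therefore all accumulation points of a subset of $C_n$ lie in $\{x_n,q\}$, and those of a subset of $C'_\alpha$ lie in $\{y_\alpha,p\}$.

Choose a compact open set $U$ with $p\in U$ and $q\notin U$. It contains every $y_\alpha$, and its complement is compact. Hence $U$ contains all but finitely many points of every row. For some $n$, the set $S=U\cap\{m_{n,\alpha}\mid\alpha<\omega_1\}$ is then uncountable. Every infinite subset of $S$ has an accumulation point in $U$, which must be $x_n$. So every neighbourhood of $x_n$ contains all but finitely many points of $S$.

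Since $x_n$ is not maximal, there are orthogonal idempotents $e_0,e_1,\dots$ of $R$ outside $\p_{x_n}$. Some point of $S$ lies in all the sets $\Supp e_k$. This point is maximal, so the corresponding factor ring is artinian, and yet it contains infinitely many nonzero orthogonal idempotents. This is a contradiction.
\end{proof}

By Corollary \ref{posets} and Theorem \ref{countable}, an alternating chain in a countable poset obstructs only hereditariness. In larger posets, alternation can obstruct realization by very well behaved rings altogether.

We use Shelah's revised GCH theorem \cite[Theorem 0.1]{Sh}. It says that if $\kappa\ge\beth_\omega$, then for all large enough regular $\theta<\beth_\omega$ there is a family of $\kappa$ subsets of $\kappa$, each of cardinality $\theta$, such that every subset of $\kappa$ of cardinality $\theta$ is covered by fewer than $\theta$ of them. Since $2^\theta\le\kappa$, we may close the family under subsets of cardinality $\theta$. Then every subset of $\kappa$ of cardinality $\theta$ contains a member of the family.

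\begin{ex}
There exist an artinian poset $I$ with a greatest element and disjoint sets $A,B$ of non-maximal elements such that no very well behaved semiartinian and regular ring $R$ has $\Prim_R=I$, $A(R)=A$ and $B(R)=B$.
\end{ex}
\begin{proof}
Let $I$ consist of a greatest element and of antichains $I_0,I_1,\dots$ of cardinality $\beth_\omega^+$, every element of $I_n$ lying below every element of $I_{n+1}$. Let $A$ and $B$ be the unions of the $I_n$ with even and odd index, respectively. Suppose that $R$ exists, and put $s(x)=|R/\p_x|$. If $x\in I_n$, then $R/\p_x$ has at least $|I_{n+1}|$ principal ideals, so $s(x)>\beth_\omega$.

We claim that for $x\in I_{n+1}$ there is $y\in I_n$ with $s(y)>s(x)$. Granting this, choose any $x_n\in I_n$. As $s$ is non-increasing, we get $s(x_0)>s(x_2)>s(x_4)>\cdots$, which is absurd.

To prove the claim, assume by symmetry that $x\in A$. By Lemma \ref{inj} it suffices to find $y\in I_n$ with $\dim V_y\ge s(x)$. Suppose that there is none. Well order $I_n$ so that $\dim V_y$ is non-decreasing. Looking at the element in position $\beth_\omega$, we find $\kappa$ with $\beth_\omega\le\kappa<s(x)$ such that $\dim V_y\le\kappa$ for at least $\beth_\omega$ points $y\in I_n$. Take an uncountable $\theta$ as in Shelah's theorem, a set $Y$ of $\theta$ such points, and a basis of each $V_y$. The set $\Sigma$ of pairs $(y,E)$, with $y\in Y$ and $E$ a finite subset of the basis of $V_y$, has cardinality at most $\kappa$.

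The socle of $R/\p_x$ is a direct sum of $s(x)$ minimal left ideals, by \eqref{EK}. Lift their generators to idempotents $f_\mu$, $\mu<s(x)$, with support $\{\le x\}$. For $y\in Y$ choose $0\ne v_{y,\mu}\in V_yf_\mu$, and let $E_{y,\mu}$ be the set of basis vectors occurring in it. Since $s(x)>\kappa$, there are distinct indices $\mu_0,\mu_1,\dots$ such that the subsets $\{(y,E_{y,\mu_k})\mid y\in Y\}$ of $\Sigma$ all contain one and the same member of Shelah's family. So for uncountably many $y$ the vectors $v_{y,\mu_0},v_{y,\mu_1},\dots$ span a finite dimensional space.

On the other hand, for each $k$ the kernel of $\bigoplus_{i\le k}Rf_{\mu_i}\to R$ is finitely generated and projective, and it vanishes at $x$. Its support is thus a compact open subset of $\{<x\}$. Since all lower subsets are open, this support contains only finitely many points of $I_n$. Hence the vectors $v_{y,\mu_0},v_{y,\mu_1},\dots$ are linearly independent for all but countably many $y\in Y$. This contradiction proves the claim.
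\end{proof}

\begin{thebibliography}{99}

\bibitem{AAMS} G. Abrams, G. Aranda Pino, Z. Mesyan and C. Smith, \emph{Realizing posets as prime spectra of Leavitt path algebras}, J. Algebra \textbf{476} (2017), 267--296.

\bibitem{AM} P. N. \'Anh and L. M\'arki, \emph{Morita equivalence for rings without identity}, Tsukuba J. Math. \textbf{11} (1987), 1--16.

\bibitem{AG} P. Ara and K. R. Goodearl, \emph{Leavitt path algebras of separated graphs}, J. Reine Angew. Math. \textbf{669} (2012), 165--224.

\bibitem{Aus} M. Auslander, \emph{On the dimension of modules and algebras. III. Global dimension}, Nagoya Math. J. \textbf{9} (1955), 67--77.

\bibitem{Bac} G. Baccella, \emph{Representation of artinian partially ordered sets over semiartinian Von Neumann regular algebras}, arXiv:0903.1746.

\bibitem{Bac2} G. Baccella, \emph{Representation of partially ordered sets over Von Neumann regular algebras. More prime, non-primitive regular rings}, arXiv:2312.12194.

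\bibitem{BS} G. Baccella and L. Spinosa, \emph{$K_0$ of semiartinian von Neumann regular rings. Direct finiteness versus unit-regularity}, Algebr. Represent. Theory \textbf{20} (2017), 1189--1213.

\bibitem{Berg} G. M. Bergman, \emph{Von Neumann regular rings with tailor-made ideal lattices}, unpublished note, 1986.

\bibitem{Br} O. Bratteli, \emph{Inductive limits of finite dimensional $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{171} (1972), 195--234.

\bibitem{BE} O. Bratteli and G. A. Elliott, \emph{Structure spaces of approximately finite-dimensional $C^*$-algebras. II}, J. Funct. Anal. \textbf{30} (1978), 74--82.

\bibitem{Eng} R. Engelking, \emph{General Topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem{Good} K. R. Goodearl, \emph{Von Neumann Regular Rings}, 2nd ed., Krieger, Malabar, 1991.

\bibitem{Jac1} N. Jacobson, \emph{Lectures in Abstract Algebra. II}, Van Nostrand, New York, 1953.

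\bibitem{Jac2} N. Jacobson, \emph{Structure of Rings}, revised ed., Amer. Math. Soc., Providence, 1964.

\bibitem{Kap} I. Kaplansky, \emph{Projective modules}, Ann. of Math. \textbf{68} (1958), 372--377.

\bibitem{Sh} S. Shelah, \emph{The generalized continuum hypothesis revisited}, Israel J. Math. \textbf{116} (2000), 285--321.

\bibitem{Weh1} F. Wehrung, \emph{Semilattices of finitely generated ideals of exchange rings with finite stable rank}, Trans. Amer. Math. Soc. \textbf{356} (2004), 1957--1970.

\bibitem{Weh2} F. Wehrung, \emph{A uniform refinement property for congruence lattices}, Proc. Amer. Math. Soc. \textbf{127} (1999), 363--370.

\end{thebibliography}

\end{document}
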